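# The Minimax Regret of Private Online Learning against Adaptive Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the minimax regret of $(\epsilon,\delta)$-differentially private online learning with $K$ actions and $T$ rounds when the losses may depend on the learner's earlier actions. With full information and $D=\min\{K,T\}$, privacy adds $D^{1/4}\min\{\sqrt{T/\epsilon},\,T^{1/4}/\epsilon\}$ to the non-private regret. With bandit feedback it adds $\min\{\sqrt{KT/\epsilon},\,K^{3/4}T^{1/4}/\epsilon\}$. Both rates are capped at $T$ and hold for all $K$, $T$ and $\epsilon\le1$, with $\delta$ polynomially small. In particular, the regret $\tilde O(\sqrt T+1/\epsilon)$ available against oblivious adversaries is unattainable even with two actions. The upper bounds come from posterior sampling, which under bandit feedback is contaminated so that its likelihood ratios stay bounded. The lower bounds come from an adversary who plays a secret drift and subtracts the part of it that the learner's actions have revealed.

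## 1. Introduction

Online learning algorithms are often trained on streams of personal data, and they publish a decision after every record. Those who supply later records can see these decisions and react to them. It is therefore important to know what differential privacy (Dwork et al., 2006) costs when the data stream responds to the learner.

In round $t=1,\dots,T$, an adversary chooses a loss vector $\ell_t\in[0,1]^K$ while the learner chooses an action $A_t\in[K]$. The learner then observes $\ell_t$ (*full information*, or prediction from experts) or only $\ell_t(A_t)$ (*bandit feedback*). Its expected regret is
$$
\mathrm{Reg}=\mathbb E\Big[\sum_{t=1}^T\ell_t(A_t)-\min_{i\in[K]}\sum_{t=1}^T\ell_t(i)\Big].
$$
The adversary is *adaptive* if $\ell_t$ may depend on $A_1,\dots,A_{t-1}$, and *oblivious* otherwise. Without privacy, this distinction affects the minimax regret by at most logarithmic factors.

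### 1.1 Related Literature

Private online learning goes back to Dwork et al. (2010). For oblivious adversaries and full information, Agarwal and Singh (2017) obtained regret $\tilde O(\sqrt T+K/\epsilon)$. Asi et al. (2023, 2024) improved the dependence on $K$.

For adaptive adversaries, exponential weights gives $\tilde O(\sqrt T/\epsilon)$ (Dwork and Roth, 2014; Jain and Thakurta, 2014). Asi et al. (2023) proved a lower bound $\tilde\Omega(\min\{T,\epsilon^{-2}\})$ when $K$ is at least of order $T$. This rules out sublinear regret for $\epsilon\ll T^{-1/2}$. It leaves a polynomial gap for larger $\epsilon$ and does not address small $K$. Saha, Raman and Asi (2025) studied the same separation for dynamic regret. Li and Ye (2026) showed that adaptive inputs also rule out small-loss bounds.

For bandits, Agarwal and Singh (2017) and Tossou and Dimitrakakis (2017) obtained $\tilde O(\sqrt{KT}/\epsilon)$. Asi, Raman and Talwar (2025) improved this to $O(\sqrt{KT/\epsilon})$ for oblivious adversaries. Their learner repeats each action for $1/\epsilon$ rounds, which an adaptive adversary can punish, and they left the adaptive rates as an open problem.

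In a related setting, Cummings, Pennock and Wortman Vaughan (2016) showed that adaptive traders can exploit the noise of a private cost-function market maker.

### 1.2 Motivations

A draw from a posterior is private without added noise when the relevant likelihood ratios are bounded (McSherry and Talwar, 2007; Dimitrakakis et al., 2017). Hu et al. (2024) showed how to obtain such bounds in unbounded models. They mix the model with a known contaminating density, and they control the likelihood ratio only on a neighbourhood in which the posterior concentrates.

This idea suits our problem, because a learner facing an adaptive adversary has to draw a fresh action in every round anyway. Consider two actions and a Gibbs posterior at temperature $R$. Over $\tau$ draws, one record leaks about $\sqrt\tau/R$, so sampling alone protects it for $\tau\approx\epsilon^2R^2$ rounds. After that, the record can be hidden permanently by adding noise of size $1/\epsilon$ to the cumulative loss, which costs $1/(\epsilon^2R)$ in regret. The total is about
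$$
R+T/R+T/(\epsilon^4R^3),
$$
which suggests the rate $\sqrt T+T^{1/4}/\epsilon$.

Under bandit feedback, the importance weights are unbounded and depend on unprotected data. Contamination and localisation remove both obstacles.

### 1.3 Our contributions

- We give private learners whose privacy cost against adaptive adversaries grows as $T^{1/4}$, under both kinds of feedback.
- We prove matching lower bounds for every private learner and every $K\ge2$. For $K\ge T$, they close the gap left by Asi et al. (2023). For bandits, they answer the question of Asi, Raman and Talwar (2025) under approximate differential privacy.
- The same argument gives a lower bound of order $d^{1/4}\sqrt{T/\epsilon}$ for online linear optimisation on the Euclidean ball when the adversary moves second.

With $D=\min\{K,T\}$, define
$$
r_F=\min\Big\{T,\ \sqrt T+D^{1/4}\min\big(\sqrt{T/\epsilon},\ T^{1/4}/\epsilon\big)\Big\},
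$$
$$
r_B=\min\Big\{T,\ \sqrt{KT}+\min\big(\sqrt{KT/\epsilon},\ K^{3/4}T^{1/4}/\epsilon\big)\Big\}.
$$

**Result.** *For $\epsilon\le1$ and polynomially small $\delta$, the minimax regret of $(\epsilon,\delta)$-private learning against adaptive adversaries is, up to logarithmic factors, $r_F$ with full information and $r_B$ with bandit feedback.*

### 1.4 Organisation of the Paper

Section 2 gives the definitions and describes the posteriors and their contamination. Section 3 states the main theorems, together with the algorithms and the adversary behind them. Section 4 works through examples, and Section 5 discusses what remains open. The full proofs are in Appendices A and B.

## 2. Preliminaries

Throughout, $K,T\ge2$ and $0<\epsilon\le1$. The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $|\cdot|$ for the Euclidean norm and $U$ for the uniform distribution on $[K]$. For $\delta\in(0,1)$, put
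$$
\Lambda=\log\big((2T)^8/\delta\big),\qquad \sigma=4\sqrt\Lambda/\epsilon .
$$

### 2.1 Differential Privacy against Adaptive Adversaries

**Definition 1 (Neighbouring adversaries).** An adversary is a sequence of maps $F_t:[K]^{t-1}\to[0,1]^K$, which produces the losses $\ell_t=F_t(A_1,\dots,A_{t-1})$. Two adversaries are neighbours if their maps agree for all but one $t$.

**Definition 2 (Privacy).** Two laws $P,P'$ are $(\epsilon,\delta)$-close if $P(E)\le e^\epsilon P'(E)+\delta$ and $P'(E)\le e^\epsilon P(E)+\delta$ for all events $E$. A learner is $(\epsilon,\delta)$-private if the laws of $(A_1,\dots,A_T)$ under any two neighbouring adversaries are $(\epsilon,\delta)$-close.

This is the adaptive notion of Asi et al. (2023). We write $\mathrm{Reg}^*_F$ and $\mathrm{Reg}^*_B$ for the infimum over private learners of the worst-case regret, under full information and bandit feedback respectively. Allowing the adversary to randomise does not change these values.

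We use three standard facts (Dwork and Roth, 2014; Bun and Steinke, 2016). Call two laws *$\rho$-concentrated* if their Rényi divergences of every order $\lambda>1$, in both directions, are at most $\rho\lambda$.

**(F1)** Laws with likelihood ratio in $[e^{-a},e^a]$ are $a^2/2$-concentrated. Gaussians with covariance $s^2I$ and means at distance $\Delta$ are $\Delta^2/(2s^2)$-concentrated. The parameters $\rho$ add under adaptive composition, and $\rho$-concentrated laws are $(\rho+2\sqrt{\rho\Lambda},e^{-\Lambda})$-close.

**(F2)** The parameters $(\epsilon,\delta)$ add under adaptive composition and are preserved by post-processing.

**(F3)** If $W,W'\in[-M,M]$ have $(\epsilon,\delta)$-close laws, then
$$
\mathbb EW\le \mathbb EW'+2\epsilon\,\mathbb E|W'|+2\delta M .
$$
This follows by integrating the tails of the positive and negative parts.

### 2.2 Posteriors and Their Stability

Fix a temperature $R>0$, and let $L\in\mathbb R^K$ be a cumulative loss vector. With full information we use the Gibbs posterior $\pi_F(L)_i\propto e^{-L_i/R}$.

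With bandit feedback we use the generalised posterior $\pi_B(L)$ that attains
$$
\Phi(L)=\min_p\big\{\langle p,L\rangle+R\,\mathrm{KL}(p\|U)+R\,\mathrm{KL}(U\|p)\big\}
$$
over probability vectors $p$. The regulariser combines entropy with a logarithmic barrier, as in Bubeck, Cohen and Li (2018). The minimiser is interior and smooth in $L$, with $\nabla\Phi=\pi_B$ and $\Phi(0)=0$. Define
$$
w_i(p)=\frac{p_i}{R(p_i+1/K)},\qquad \|x\|_p=\max_i w_i(p)|x_i| .
$$

**Lemma 1.** *Let $p=\pi_B(L)$ and $p'=\pi_B(L+x)$, where $\|x\|_p\le1/20$. Then, for every $i$,*
$$
\Big|\log\frac{p'_i}{p_i}\Big|\le\min\Big\{6\|x\|_p,\ \ 2w_i(p)|x_i|+8\sum_jp_jw_j(p)|x_j|\Big\},\tag{1}
$$
*and*
$$
\Phi(L+x)\ge\Phi(L)+\langle p,x\rangle-2\sum_jp_jw_j(p)x_j^2.\tag{2}
$$

*Proof.* Let $p(s)=\pi_B(L+sx)$ and $h_j=p_j(s)w_j(p(s))$. Then $1/h_j$ is the second derivative of the regulariser in coordinate $j$. Differentiating the optimality conditions gives
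$$
\dot p_i=-h_i(x_i-\bar x),\qquad \bar x=\sum_jh_jx_j\Big/\sum_jh_j .
$$
By Cauchy–Schwarz, $\sum_jh_j\ge1/(2R)$. Since $w_i\le1/R$,
$$
|\dot p_i/p_i(s)|\le w_i(p(s))|x_i|+2\sum_jh_j|x_j|\le3\|x\|_{p(s)} .
$$
As long as $p(s)\le2p$ coordinatewise, we have $w_j(p(s))\le2w_j(p)$ and $h_j\le4p_jw_j(p)$. The displayed derivative is then at most $6\|x\|_p\le0.3<\log2$. Hence $p(s)\le2p$ on all of $[0,1]$, and integration gives (1).

Finally, the second derivative of $\Phi(L+sx)$ is $-\sum_jh_j(x_j-\bar x)^2$, which is at least $-4\sum_jp_jw_j(p)x_j^2$. This gives (2). ∎

### 2.3 Contaminated Play

Let $p$ be the current posterior. Let $q$ be an older posterior, computed only from statistics that have already been privatised, and put
$$
g=(1-1/T)\,q+U/T .
$$
If $p$ is close to $q$, then $2p-q$ is a probability vector. We draw the action from the contamination mixture
$$
\tfrac12(2p-q)+\tfrac12\,g=p+\frac{U-q}{2T},\tag{3}
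$$
and record the loss only when the draw comes from $g$.

The regret is then essentially that of sampling from $p$. The importance weights $2/g_i$, however, are fixed and safe to reveal. A change in one record therefore cannot spread through later weights.

## 3. Main Results

### 3.1 Upper Bounds

**Theorem 2.** *For every $\delta\in(0,1)$,*
$$
\mathrm{Reg}_F^*\le C\sqrt\Lambda\,(\log K)\,r_F,\qquad \mathrm{Reg}_B^*\le C\Lambda^2\,r_B .
$$

Both algorithms divide the rounds into $n=\lceil T/\tau\rceil$ blocks of length $\tau$, the last possibly shorter. Each has two modes. The *eager* mode uses the data of the current block immediately, while the *lazy* mode waits until the block ends.

**Algorithm 1 (full information).** The inputs are $R$, $\tau$ and a mode. Start with $L=0$. In each block:

1. Set $q=\pi_F(L)$ and $X=0$.
2. In each round, let $p=\pi_F(L+X)$. Draw $A_t$ from $p$ (eager) or from $q$ (lazy), and add $\ell_t$ to $X$.
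3. Unless this is the last block, replace $L$ by $L+X+Z$, where $Z\sim\mathcal N(0,K\sigma^2I)$.

**Algorithm 2 (bandit feedback, $K\le T$).** The inputs are $\tau\le T$ and a mode. For a sufficiently large absolute constant $C_1$, set
$$
R=C_1\big(\tau+K\sigma\sqrt{\Lambda n}\big),\qquad b=R/(200K).
$$
Start with $L=H=0\in\mathbb R^K$. In each block:

1. Set $q=\pi_B(L)$, $g=(1-1/T)q+U/T$ and $X=0$.
2. In each round, let $p=\pi_B(L+X)$ and toss a fair coin $J_t$.
   - If $J_t=1$, draw $A_t\sim g$ and add $\hat\ell_t=2\ell_t(A_t)e_{A_t}/g_{A_t}$ to $X$.
   - If $J_t=0$, draw $A_t$ from $2p-q$ (eager) or from $q$ (lazy), and set $\hat\ell_t=0$.
3. If some action $i$ has been drawn with $J_t=1$ more than $\tau g_i+\Lambda$ times in this block, perform Step 4 at once and *halt*. After halting, play uniformly.
4. At the end of the block, put $H_i'=\max\{H_i,1/g_i\}$ and $Z_i=2\sigma\xi_i/g_i$. Here the $\xi_i$ are independent standard Gaussians clipped to $[-\sqrt{2\Lambda},\sqrt{2\Lambda}]$. Replace $L$ by $L+X+Z-b(H'-H)$, and $H$ by $H'$.

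The bonus $bH$ offsets the estimation error of rarely played actions. It adapts a device of Lee et al. (2020) and Zimmert and Lattimore (2022).

*Sketch Proof.* A record affects only the remaining draws of its own block and one noisy update. In the eager mode we take $\tau\approx\sqrt{DT}$, and the draws are private because their likelihood ratios are close to one. The noise is never removed from $L$, so it forms a martingale whatever the adversary does. Its effect on the potential is therefore of second order. Appendix A gives the details. ∎

**Remark 1.** For $K\ge T$, the eager Algorithm 1 has a single block and is the known exponential weights algorithm. Its lazy mode is a standard batching argument. The new parts of Theorem 2 are the $T^{1/4}$ rates and the bandit guarantees against adaptive adversaries.

### 3.2 Lower Bounds

**Theorem 3.** *There is an absolute constant $c>0$ such that, whenever $0\le\delta\le c/T$,*
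$$
\mathrm{Reg}_F^*\ge c\,r_F,\qquad \mathrm{Reg}_B^*\ge c\,r_B .
$$

*Sketch Proof.* In each block the adversary draws a secret vector $u$. Let $m_t$ be the posterior mean of $u$ given the learner's actions. The adversary plays losses whose drift is proportional to $u-m_{t-1}$.

The learner can profit from this drift only by moving the martingale $m_t$. Privacy limits how far $m_t$ can move, so the profit is small and most of the drift is never cancelled. The uncancelled drifts accumulate over blocks like a random walk, which benefits the best action in hindsight. Appendix B gives the details. ∎

**Remark 2.** Bounding an informed player's advantage by the variation of a posterior martingale is an idea of Aumann and Maschler (1995). The drift $u-m_{t-1}$ resembles the insider's strategy in Kyle (1985). To control $m_t$, we use the fingerprinting method (Bun, Ullman and Vadhan, 2014; Bun, Steinke and Ullman, 2017).

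## 4. Examples

In the first three examples, $\delta$ is polynomially small and logarithmic factors are omitted.

**Two experts.** For $K=2$ and $\epsilon=T^{-1/2}$, the regret against oblivious adversaries is $\sqrt T$ (Agarwal and Singh, 2017). Against adaptive adversaries it is $T^{3/4}$. The separation between the two models thus needs no high-dimensional structure.

**Many experts.** For $K\ge T$, the minimax regret is $\min\{T,\sqrt T/\epsilon\}$. Exponential weights is therefore optimal at every privacy level.

**Bandits.** There are four regimes.

| Horizon | Minimax regret |
|---|---|
| $T\le K/\epsilon$ | $T$ |
| $K/\epsilon\le T\le K/\epsilon^2$ | $\sqrt{KT/\epsilon}$ |
| $K/\epsilon^2\le T\le K/\epsilon^4$ | $K^{3/4}T^{1/4}/\epsilon$ |
| $T\ge K/\epsilon^4$ | $\sqrt{KT}$ |

Under both kinds of feedback, privacy stops affecting the rate at the horizon $T\approx K/\epsilon^4$.

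**The Euclidean ball.** Suppose the learner picks $a_t$ in the unit ball of $\mathbb R^d$. The adversary, having seen $a_1,\dots,a_t$, then picks a linear loss whose gradient has norm at most one. Define neighbours and privacy as in Section 2.1, with $F_t$ now also depending on $a_t$.

**Proposition 4.** *In this protocol, if $\delta\le c/T$, every $(\epsilon,\delta)$-private learner has worst-case regret at least $c\min\{T,\ d^{1/4}\sqrt{T/\epsilon}\}$.*

Up to logarithmic factors, this is the rate in the regret bound for private follow-the-regularised-leader (Kairouz et al., 2021). The proof is in Appendix B.4.

## 5. Discussion

Against an adaptive adversary, the randomness of posterior sampling serves two purposes. It keeps the next action unpredictable, and it protects recent records. Theorems 2 and 3 show that combining it with occasional permanent noise is optimal up to logarithmic factors.

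We have not determined those factors. We have also not determined the rates under pure differential privacy: Theorem 3 covers $\delta=0$, but our algorithms need $\delta>0$. Finally, our adversary computes posterior means under the learner's algorithm, so the rates for computationally bounded adversaries could be different.

## Appendix A. Proof of Theorem 2

The learner that always plays uniformly is private and has regret at most $T$. We use it whenever the bounds below exceed $T$.

### A.1 Full Information

**Privacy.** We prove privacy for the larger transcript that also contains $L$ after every block. Let two adversaries differ in round $t_0$, and condition on the common history up to and including $A_{t_0}$.

For any common continuation of the transcript within the block, the two values of $X$ differ by a fixed vector in $[-1,1]^K$. Each remaining eager draw therefore has likelihood ratio in $[e^{-2/R},e^{2/R}]$, and each lazy draw has ratio one. The update has Euclidean sensitivity at most $\sqrt K$. Given the transcript through this update, the future has the same law under both adversaries.

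Assume that $R^2\ge2\sigma^2\tau$ in the eager mode. By (F1), in either mode the transcripts are $\rho$-concentrated with
$$
\rho\le\frac1{\sigma^2}+\frac1{2\sigma^2}=\frac{3\epsilon^2}{32\Lambda}.
$$
Hence they are $(\epsilon,\delta)$-close.

**Regret.** Let $\Psi(L)=-R\log\big(K^{-1}\sum_ie^{-L_i/R}\big)$, and write $p_t$ for the value of $p$ in round $t$. We track $\Psi(L+X)$, which starts at zero.

By Hoeffding's lemma, adding $\ell_t$ increases it by at least $\langle p_t,\ell_t\rangle-1/(8R)$. By Jensen's inequality, adding a fresh $Z$ decreases it by at most $K\sigma^2/(2R)$ in conditional expectation. Its final value is at most
$$
\min_i\sum_t\ell_t(i)+R\log K+\max_i\sum_{k<n}Z_k(i).
$$
By the Gaussian moment generating function, the last term has expectation at most $R\log K+(n-1)K\sigma^2/(2R)$. Since $\ell_t$ is determined before $A_t$ is drawn, the eager mode satisfies
$$
\mathrm{Reg}\le2R\log K+\frac T{8R}+\frac{(n-1)K\sigma^2}R.\tag{4}
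$$
We always have $p_t\ge e^{-\tau/R}q$, so the lazy mode satisfies (4) with an additional term $T\tau/R$.

**Tuning.** In the eager mode, take $\tau=\lceil\sqrt{DT}\rceil$ and $R=\sqrt{T/\log K}+\sigma\sqrt{2\tau}$. If $K\ge T$, then $n=1$. Otherwise $(n-1)K\le TK/\tau\le\tau$. In both cases the last term of (4) is at most $R$, so
$$
\mathrm{Reg}\le C\big(\sqrt{T\log K}+\sigma(DT)^{1/4}\log K\big).
$$

In the lazy mode, take $\tau=\lceil\sigma\sqrt K\rceil$ and $R=\sqrt{T\tau}$. This gives $\mathrm{Reg}\le CK^{1/4}\sqrt{\sigma T}\log K$.

These two bounds prove the claim for $K\le T$. For $K>T$, the term $D^{1/4}\sqrt{T/\epsilon}$ is the geometric mean of $T$ and $\sqrt T/\epsilon$. The eager bound and the trivial bound then suffice. ∎

### A.2 Bandit Feedback

If $K>T$, then $r_B=T$, so assume $K\le T$. Since $\sigma\sqrt\Lambda=4\Lambda/\epsilon$, we have $R\ge C_1(\tau+4K\Lambda/\epsilon)$.

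**Lemma 5 (Localisation).** *Until Algorithm 2 halts, and also in the state reached just before any Step 4, the vector $p=\pi_B(L+X)$ satisfies*
$$
|\log(p_i/q_i)|\le 24(\tau+2K\Lambda)/R\le0.3 .\tag{5}
$$
*Consequently $0.4q\le2p-q\le2q$, $p\le4g$, and*
$$
\frac{w_i(p)}{g_i}\le\frac4{R(q_i+1/K)}\le\frac{4K}R,\qquad p_iw_i(p)\le\frac{16Kg_i^2}R.\tag{6}
$$

*Proof.* We have $q_i/2\le g_i\le q_i+1/K$. Step 3 ensures that $0\le X_i\le2(\tau g_i+2\Lambda)/g_i$. Hence
$$
\|X\|_q\le4(\tau+2K\Lambda)/R\le1/20,
$$
and (1) gives (5). The bounds on $2p-q$ follow from (5). The remaining claims follow from $p\le2q\le4g$ and $w_i(p)\le2w_i(q)$. ∎

In particular, $2p-q$ is a probability vector, so the algorithm is well defined.

**Lemma 6 (Privacy).** *Algorithm 2 is $(\epsilon,\delta)$-private in the lazy mode, and in the eager mode with $\tau=\lceil\sqrt{KT}\rceil$.*

*Proof.* The constants $C$ in this proof do not depend on $C_1$. Enlarge the transcript to contain the coins and the successive values of $L$. Then $q$, $g$, $H$ and the halting time are functions of the transcript.

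Let two adversaries differ in round $t_0$. Condition on the common history through $(J_{t_0},A_{t_0})$, and write $i=A_{t_0}$. We may assume that the algorithm has not halted earlier and that $J_{t_0}=1$, since otherwise the loss is unused. For any common continuation within the block, the two values of $X$ differ by $xe_i$, for a fixed $x$ with $|x|\le2/g_i$.

*The remaining draws of the block.* Only eager draws with $J_t=0$ have different laws. Call these laws $r=2p-q$ and $r'=2p'-q$. By (6),
$$
w_i(p)|x|\le\beta:=\frac8{R(q_i+1/K)}\le\frac1{20}.
$$
Also $p_i\beta\le16/R$. Put $y_j=r_j'/r_j-1$. By (1) and Lemma 5,
$$
|y_j|\le C\big(\beta\,\mathbf 1\{j=i\}+1/R\big).
$$
Since $q_i/(q_i+1/K)^2\le K$, it follows that
$$
\max_j|y_j|\le CK/R,\qquad\sum_jr_jy_j^2\le CK/R^2 .
$$

Let $\lambda=\sigma\sqrt\Lambda$. For $C_1$ large, $\lambda|y_j|\le1/2$. Taylor's theorem and $\sum_jr_jy_j=0$ give
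$$
\sum_jr_j'(r_j'/r_j)^\lambda=\sum_jr_j(1+y_j)^{\lambda+1}\le\exp(C\lambda^2K/R^2).
$$
Let $\mathcal L$ be the log-likelihood ratio of all the remaining draws. Multiplying the conditional bounds, we find that under the primed law
$$
\log\mathbb E'e^{\lambda\mathcal L}\le\frac{C\lambda^2K\tau}{R^2}\le\frac{C\tau}{C_1^2Kn}\le\frac{C\tau^2}{C_1^2KT}\le1 .
$$
Thus $\mathcal L>\epsilon/2$ has probability at most $e^{1-2\Lambda}\le\delta/2$. The argument is symmetric, so these draws are $(\epsilon/2,\delta/2)$-close.

*The update.* Only coordinate $i$ differs, by at most $2/g_i$. Without clipping, the two updates would be $1/(2\sigma^2)$-concentrated, and hence $(\epsilon/2,e^{-\Lambda})$-close. Clipping changes $\xi_i$ with probability at most $2e^{-\Lambda}$. The actual updates are therefore $(\epsilon/2,7e^{-\Lambda})$-close, and $7e^{-\Lambda}\le\delta/2$.

Everything after the update is post-processing, so (F2) completes the proof. ∎

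**Lemma 7 (Regret).** *In the eager mode, $\mathrm{Reg}\le C(R\log T+\Lambda KT/R)$. In the lazy mode, the same bound holds with an additional term $CT(\tau+K\Lambda)/R$.*

*Proof.* A binomial variable with mean at most $\tau g_i/2$ exceeds $\tau g_i+\Lambda$ with probability at most $e^{-\Lambda}$. So the algorithm halts with probability at most $KTe^{-\Lambda}\le1/T$, and the rounds after halting contribute at most one to the regret.

Below, all sums run only until halting, which is a stopping time. Let $L^*$ and $H^*$ be the final values of $L$ and $H$. By (3), the expected loss in the eager mode is at most $\mathbb E\sum_t\langle p_t,\ell_t\rangle+1$. By (5), the lazy mode adds at most $CT(\tau+K\Lambda)/R$.

*Lower bound on the potential.* By (6), $\|\hat\ell_t\|_{p_t}\le8K/R\le1/20$. In Step 4 we have $0\le H_i'-H_i\le1/g_i$, so
$$
\|Z\|_p+\|b(H'-H)\|_p\le\frac{4K}R\big(2\sigma\sqrt{2\Lambda}+b\big)\le\frac1{20}.
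$$
Thus (2) applies to every increment. In Step 4 we split its quadratic term using $(s+s')^2\le2s^2+2s'^2$. There are three contributions.

- The estimate $\hat\ell_t$ has conditional mean $\ell_t$. By (6), its quadratic term is at most $CK/R$.
- The noise $Z$ has conditional mean zero. By (6), its quadratic term has mean at most $CK^2\sigma^2/R$.
- The linear and quadratic terms of the bonus cost at most
$$C\langle p,b(H'-H)\rangle\le Cb\sum_ig_i(H_i'-H_i)=Cb\sum_i(1-H_i/H_i').$$
Since $1\le H_i'\le KT$, their total over all blocks is at most $CbK\log T$.

Using $nK^2\sigma^2\le R^2$ and $bK\le R$, we obtain
$$
\mathbb E\,\Phi(L^*)\ge\mathbb E\sum_t\langle p_t,\ell_t\rangle-C\big(KT/R+R\log T\big).\tag{7}
$$

*Estimation error.* Write $L_i^*=\sum_t\ell_t(i)+W_i-bH_i^*$, where
$$
W_i=\sum_t\big(\hat\ell_t(i)-\ell_t(i)\big)+\sum_kZ_k(i).
$$
Put $\theta=4\Lambda/b$. For $C_1$ large, $\theta\le1/2$ and $2\theta\sigma^2n\le b/4$.

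For each power of two $\Gamma\in[1,2KT]$, let $W_{i,\Gamma}$ be the sum $W_i$ stopped just before the first block in which $1/g_i>\Gamma$. Its per-round increments are conditionally centred, are bounded by $2\Gamma$, and have conditional variance at most $2\Gamma$. Its noise increments are conditionally sub-Gaussian with parameter $2\sigma\Gamma$. Using $e^s\le1+s+s^2$ for $|s|\le1$, we see that
$$
E_{i,\Gamma}=\exp\big(\theta W_{i,\Gamma}/\Gamma-2\theta^2T/\Gamma-2\theta^2\sigma^2n\big)
$$
has mean at most one.

Choose $\Gamma\in[H_i^*,2H_i^*)$, so that $W_{i,\Gamma}=W_i$. The inequality $\log E\le\Lambda+e^{-\Lambda}E$ gives
$$
W_i\le\frac{b\Gamma}2+2\theta T+\Xi\le bH_i^*+2\theta T+\Xi,
\qquad
\Xi=\frac{e^{-\Lambda}}\theta\sum_{j,\Gamma'}\Gamma' E_{j,\Gamma'} .
$$
Here $\mathbb E\,\Xi\le K^2Tbe^{-\Lambda}\le b$. Thus, simultaneously for all $i$,
$$
L_i^*\le\sum_t\ell_t(i)+2\theta T+\Xi .
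$$

*Upper bound on the potential.* Let $i^*$ be the best action over all $T$ rounds. Evaluate the objective defining $\Phi(L^*)$ at $(1-1/T)e_{i^*}+U/T$. This gives
$$
\Phi(L^*)\le\sum_{t=1}^T\ell_t(i^*)+1+2\theta T+\Xi+R\log(KT).
$$
Since $2\theta T\le C\Lambda KT/R$, combining this with (7) proves the lemma. ∎

**Tuning.** In the eager mode, take $\tau=\lceil\sqrt{KT}\rceil$. Then
$$
\sqrt{KT}\le R\le C\big(\sqrt{KT}+\Lambda K^{3/4}T^{1/4}/\epsilon\big),
$$
and Lemma 7 gives $\mathrm{Reg}\le C\Lambda R$.

In the lazy mode, take $\tau=\lceil K\sigma\rceil$. If $\tau\le T$, then $R\asymp\sqrt{\Lambda K\sigma T}$, and Lemma 7 gives
$$
\mathrm{Reg}\le C\Lambda R\le C\Lambda^{7/4}\sqrt{KT/\epsilon}.
$$
If $\tau>T$, the trivial bound $T\le\sqrt{K\sigma T}$ suffices. Choosing the better mode completes the proof of Theorem 2. ∎

## Appendix B. Proofs of the Lower Bounds

### B.1 The Adversary

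Fix an $(\epsilon,\delta)$-private learner, and let $d=\min\{\lfloor K/2\rfloor,T\}$. Identify $2d$ of the actions with the vectors $\pm e_1,\dots,\pm e_d$, and all other actions with $0$. Write $a_t$ for the vector corresponding to $A_t$.

The adversary chooses $y_t\in[-2,2]^d$ and gives action $a$ the loss $\frac12+\frac14\langle a,y_t\rangle$. Therefore
$$
4\,\mathrm{Reg}=\mathbb E\sum_t\langle a_t,y_t\rangle+\mathbb E\Big\|\sum_ty_t\Big\|_\infty .\tag{8}
$$

The construction has integer parameters $n,\tau$ with $n\tau\le T$, and a rate $\alpha\in(0,1]$. Put $v=\alpha\tau$ and assume $v\ge16$. The adversary plays $n$ blocks of length $\tau$, and sets $y_t=0$ afterwards.

Within a block, number the rounds $1,\dots,\tau$. Independently of the past, draw:

- a secret $u$, uniform on $[-1,1]^d$;
- vectors $x_1,\dots,x_\tau\in\{-1,1\}^d$, whose entries are independent given $u$, with $\mathbb E[x_t\mid u]=u$;
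- independent Bernoulli$(\alpha)$ variables $B_1,\dots,B_\tau$.

Let $\mathcal G_0$ be generated by the $x$'s, $B$'s and actions of the earlier blocks. Let $\mathcal G_t$ be generated by $\mathcal G_0$ and the first $t$ actions of this block. Define
$$
m_t=\mathbb E[u\mid\mathcal G_t],\qquad y_t=B_tx_t-\alpha\,m_{t-1}.\tag{9}
$$
Then $m_0=0$. The definition is recursive and not circular, because the joint law of $u$ and the first $t$ actions involves only $y_1,\dots,y_{t-1}$. We regard each $m_t$ as a fixed function of the variables generating $\mathcal G_t$, with value zero on null histories.

### B.2 Three Estimates

For a given block, put $S=\mathbb E|m_\tau|^2$.

**Lemma 8.** *With full information, $S\le2\epsilon^2v^2+4\delta dv$. With bandit feedback, $S\le2(\epsilon+\delta)v$.*

*Proof.* Write $m=m_\tau$ and $\varphi_i(u)=\mathbb E[m_i\mid u]$. The play depends on $u$ only through $x_1,\dots,x_\tau$. Differentiating their likelihood gives
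$$
(1-u_i^2)\,\partial_i\varphi_i(u)=\mathbb E\Big[m_i\sum_t(x_{t,i}-u_i)\,\Big|\,u\Big].
$$
By integration by parts, the left side has expectation $2\mathbb E[u_im_i]=2\mathbb E m_i^2$. Summing over $i$,
$$
2S=\sum_{t=1}^\tau\mathbb E\langle m,x_t-u\rangle.\tag{10}
$$

Fix $t$, and consider a second run in which $x_t$ is replaced by a copy $x_t'$ that is independent given $u$. Mark the quantities of this run with primes. Later blocks are irrelevant here, so set their losses to a constant in both runs.

Condition on all the adversary's random variables, including $x_t'$. The two adversaries are then deterministic neighbours, and they are identical if $B_t=0$. Moreover, $m$ is now a function of the action sequence.

Let $W\in[-M,M]$ be a statistic of the actions, which may also depend on the conditioned variables. Let $W'$ be the same statistic evaluated on the actions of the second run. Applying (F3) and averaging gives
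$$
\mathbb EW\le\mathbb EW'+2\epsilon\,\mathbb E[B_t|W'|]+2\alpha\delta M.\tag{11}
$$

*Full information.* Take $W=\langle m,x_t-u\rangle$, so that $W'=\langle m',x_t-u\rangle$ and $M=2d$. Given $u$, the vector $x_t$ is independent of $(m',B_t)$. Hence $\mathbb EW'=0$ and
$$
\mathbb E[B_t|W'|]\le\mathbb E[B_t|m'|]=\mathbb E[B_t|m|].
$$
Let $N=\sum_tB_t$, so that $\mathbb EN^2\le2v^2$. By (10), (11) and Cauchy–Schwarz,
$$
2S\le2\epsilon\,\mathbb E[N|m|]+4\delta dv\le2\sqrt2\,\epsilon v\sqrt S+4\delta dv\le S+2\epsilon^2v^2+4\delta dv .
$$

*Bandit feedback.* The action $a_t$ does not depend on $x_t$. If $a_t\ne\pm e_i$, then $x_{t,i}$ affects no observation or action in this block. It follows that
$$
\mathbb E\big[m_i(x_{t,i}-u_i)\mathbf 1\{a_t\ne\pm e_i\}\big]=0.
$$
The $t$-th term of (10) therefore equals $\mathbb EW$, where
$$
W=\sum_i|a_{t,i}|\,m_i(x_{t,i}-u_i)\in[-2,2].
$$
Again $\mathbb EW'=0$, so (11) gives $\mathbb EW\le4\alpha(\epsilon+\delta)$. Summing over $t$ completes the proof. ∎

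**Lemma 9.** *In each block, $\mathbb E\sum_t\langle a_t,y_t\rangle\ge-v\sqrt{S/\tau}$.*

*Proof.* Given $u$, the pair $(B_t,x_t)$ is independent of $a_t$. Also $a_t$ is $\mathcal G_t$-measurable and $|a_t|\le1$. Hence
$$
\mathbb E\langle a_t,y_t\rangle=\alpha\,\mathbb E\langle a_t,u-m_{t-1}\rangle=\alpha\,\mathbb E\langle a_t,m_t-m_{t-1}\rangle\ge-\alpha\,\mathbb E|m_t-m_{t-1}| .
$$
Martingale increments are orthogonal, so $\sum_t\mathbb E|m_t-m_{t-1}|^2=S$. By Cauchy–Schwarz, the total is at least $-\alpha\sqrt{\tau S}=-v\sqrt{S/\tau}$. ∎

**Lemma 10.** *Let $G$ be the sum of $y_t$ over all blocks. There is an absolute constant $c_0>0$ such that, if $S\le d/12$ in every block, then $d^{-1}\,\mathbb E\|G\|_1\ge c_0v\sqrt n$.*

*Proof.* The sum over one block is
$$
Y=\sum_t(B_tx_t-\alpha u)+\Big(vu-\alpha\sum_tm_{t-1}\Big).
$$
Since $\mathbb E[Y\mid\mathcal G_0]=0$, the block sums are martingale differences.

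Measure random vectors in the norm $(d^{-1}\mathbb E|\cdot|^2)^{1/2}$. The first term of $Y$ has norm at most $\sqrt v$. The vector $m_\tau$ is the best $\mathcal G_\tau$-measurable predictor of $u$, so the second term has norm at least
$$
v\,\big(d^{-1}\mathbb E|u-m_\tau|^2\big)^{1/2}=v\sqrt{1/3-S/d}\ge v/2 .
$$
As $v\ge16$, the norm of $Y$ is at least $v/4$. Thus, for an independent uniform index $I\in[d]$,
$$
\mathbb EG_I^2\ge nv^2/16 .
$$

On the other hand, $|Y_i|\le N+v$, where $N$ is binomial with mean $v$. Hence $\mathbb EY_i^4\le Cv^4$, and Burkholder's inequality gives $\mathbb EG_I^4\le Cn^2v^4$. By Hölder's inequality,
$$
\mathbb E|G_I|\ge(\mathbb EG_I^2)^{3/2}(\mathbb EG_I^4)^{-1/2}\ge c_0v\sqrt n .
$$
∎

### B.3 Proof of Theorem 3

Without any privacy constraint, the minimax regret is at least $c\sqrt T$ with full information (Cesa-Bianchi and Lugosi, 2006). With bandit feedback it is at least $c\min\{T,\sqrt{KT}\}$ (Auer et al., 2002). In the bandit case we may therefore assume $K\le T$.

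Let $\kappa=\min\{1/12,\ c_0^2/8\}$, and assume $\delta\le\kappa/(8T)$. Define
$$
V=\frac{\kappa\sqrt d}{4\epsilon}\quad\text{(full information)},\qquad V=\frac{\kappa d}{4\epsilon}\quad\text{(bandit feedback)}.
$$
If $16\le v\le\min\{V,T\}$, Lemma 8 gives $S\le\kappa d$ in every block. If also $nd\le2\tau$, then (8) and Lemmas 9 and 10 yield
$$
4\,\mathrm{Reg}\ge v\sqrt n\,\big(c_0-\sqrt{\kappa nd/\tau}\big)\ge\tfrac12c_0\,v\sqrt n.\tag{12}
$$

We claim that the worst-case regret is at least
$$
c\min\big\{T,\ \sqrt{TV},\ V(T/d)^{1/4}\big\}.\tag{13}
$$
If $T<16$ or $V<32$, this follows from the non-private bound $c\sqrt T$. Otherwise there are two cases.

- If $V\ge T$, take $n=1$ and $\tau=v=T$. Then $nd\le\tau$, and (12) gives regret at least $cT$.
- If $V<T$, take
$$
n=\big\lfloor\min\{\sqrt{T/d},\ T/V\}\big\rfloor\ge1,\qquad\tau=\lfloor T/n\rfloor,\qquad v=V/2 .
$$
Then $\tau\ge T/(2n)\ge v$, so $\alpha=v/\tau\le1$. Also $nd/\tau\le2n^2d/T\le2$. Now (12) gives (13).

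With full information, $d\asymp D$ and $V\asymp\sqrt D/\epsilon$. With bandit feedback, $d\asymp K$ and $V\asymp K/\epsilon$. Substituting these values into (13), and taking the maximum with the non-private bounds, gives $c\,r_F$ and $c\,r_B$. ∎

### B.4 Proof of Proposition 4

Here $d$ is the dimension of the ball. Take $\kappa$ as above, assume $\delta\le\kappa/(8T)$, and put $V=\kappa\sqrt d/(4\epsilon)$. If $\min\{V,T\}<16$, independent random signs along one axis give regret at least $c\sqrt T$, which suffices.

Otherwise, use the construction of Section B.1 with
$$
\alpha=1,\qquad \tau=v=\lfloor\min\{V,T\}\rfloor,\qquad n=\lfloor T/\tau\rfloor .
$$
The adversary now sees $a_t$ before choosing the loss. It can therefore replace (9) by $y_t=x_t-m_t$ and play the gradient $y_t/(2\sqrt d)$. Then $\mathbb E\langle a_t,y_t\rangle=0$ in every round.

The full-information proof of Lemma 8 and the proof of Lemma 10 apply with $m_t$ in place of $m_{t-1}$. Neither uses $d\le T$. Hence
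$$
\mathrm{Reg}=\frac{\mathbb E|G|}{2\sqrt d}\ge\frac{\mathbb E\|G\|_1}{2d}\ge\frac{c_0}2v\sqrt n\ge c\min\{T,\sqrt{TV}\},
$$
which is the claimed bound. ∎
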